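\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lsize}{ls}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Degrees of pencils and the Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Consider the curve cut out by a bivariate Laurent polynomial with Newton polygon $\Delta$. For non-degenerate curves in characteristic zero, Castryck and Cools showed that, with listed exceptions, the base-point free pencils whose degree exceeds the gonality by at most one are given by monomials. We describe the pencils of all degrees up to $(2\Vol(\Delta)+1)/4$, in every characteristic. This range cannot be enlarged, and it contains every pencil with negative Brill--Noether number. Each such pencil comes from a lattice polygon whose double fits inside $\Delta$, and we determine exactly which degrees occur. The description extends to singular curves. It shows that gonality pencils remain monomial until about half of the genus has been lost to double points, with a sharp bound.

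As an application we compute the L\"uroth semi-group of the generic curve for all but finitely many polygons of lattice width at least $4$. In characteristic zero, for each width at least $5$ and all but finitely many polygons of that width, the same formula holds for every smooth curve. In width $4$ this fails infinitely often.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic. Let $f \in k[x^{\pm1},y^{\pm1}]$ be irreducible, with two-dimensional Newton polygon $\Delta$. It defines a curve $U(f)$ in the torus $\TT^2=(k^\ast)^2$, of geometric genus $g$. Let $\delta \geq 0$ be the number of interior lattice points of $\Delta$ minus $g$. We call $f$ \emph{smooth} if $\delta=0$. This means that the closure of $U(f)$ in the toric surface of $\Delta$ is smooth. It holds for the non-degenerate polynomials of \cite{CC}, and so for generic $f$. A pencil is \emph{combinatorial} if it is given by a monomial $x^ay^b$ with $a,b$ coprime. The least degree of such a pencil is the lattice width $w=\lw(\Delta)$.

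Building on work of Kawaguchi \cite{Kawaguchi}, Castryck and Cools proved that for smooth $f$ in characteristic zero, every gonality pencil is combinatorial unless $\Delta$ belongs to an explicit list \cite[Thm.\,6.1]{CC}. They proved the same in the next degree, with a longer list \cite[Thm.\,7.2]{CC}, and expected a classification in higher degrees to be very complicated. More is known in $\PP^2$. There the degrees of the base-point free pencils on a smooth curve were determined by Greco and Raciti \cite{GR} and Coppens \cite{Coppens}, and the gonality of curves with nodes and cusps was studied by Coppens and Kato \cite{CK}. In this paper we treat higher degrees and singular curves for an arbitrary Newton polygon.

Call a lattice polygon or segment $P$ \emph{admissible} if a lattice translate of $2P$ lies in $\Delta$. Writing $\MV$ for the mixed volume, put
\[ I(P) = \big[\, \MV(\Delta,P)-2\Vol(P),\ \MV(\Delta,P) \,\big] \cap \ZZ \qquad \text{and} \qquad T = \frac{2\Vol(\Delta)+1}{4}. \]
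Note that $T>3w^2/16$. In Section~\ref{sec_low} we show that every function of degree $d \leq T-\delta$ on $U(f)$ is a quotient of two Laurent polynomials supported on an admissible $P$. If $f$ is smooth then $d \in I(P)$.

In Section~\ref{sec_gonality} we deduce that the gonality pencils are still combinatorial on curves with double points, as long as
\[ \delta < \tfrac12 \Vol(\Delta) - w \]
and $2\Vol(\Delta)>(2w+1)^2$. This bound on $\delta$ is optimal. A slightly smaller bound covers all but finitely many of the other polygons, apart from those that fit in a standard triangle of size $w+2$. We also prove the statement on pencils of degree $w+n$ that is anticipated at the end of \cite[\S7]{CC}, for all $n$.

Section~\ref{sec_existence} contains the converse: on a generic curve, every admissible $P$ gives pencils of all degrees in $I(P)$. For every $\Delta$ and every $d \leq T$, this yields a necessary and sufficient condition for the conclusion of the Castryck--Cools theorem to hold in degree $d$.

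In Section~\ref{sec_luroth} we turn to the \emph{L\"uroth semi-group} $\Lambda(f)$, the set of degrees of all non-constant functions on $U(f)$. We prove that
\[ \Lambda(f) = \bigcup_{P \text{ admissible}} I(P) \ \cup\ \{\, d\in\ZZ \mid d>T \,\} \]
for generic $f$, with finitely many exceptions among the polygons with $w \geq 4$. In characteristic zero the formula holds for \emph{every} smooth $f$ once $w \geq 5$ and $\Vol(\Delta) \geq 3w^3/2$.

One would like this formula to hold without restrictions, but it does not. Some exceptional polygons really occur, and in Section~\ref{sec_tetragonal} we give infinitely many polygons of width $4$ for which $\Lambda(f)$ depends on the smooth polynomial $f$. The first of them settles a question left open in \cite[\S7]{CC}. We do not know whether $\Lambda(f)$ can vary among the non-degenerate polynomials with a given Newton polygon.

\section{Notation and conventions} \label{sec_notation}

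The symbols $f,\Delta,g,\delta,w,T$ keep their meaning throughout. A \emph{lattice polygon} is the convex hull of a finite subset of $\ZZ^2$ with at least two elements, so segments are allowed. Unimodular equivalence is written $\cong$. As in \cite{CC} we put
\[ \Sigma=\conv\{(0,0),(1,0),(0,1)\}, \quad \square=[0,1]^2, \quad \Upsilon=\conv\{(1,0),(0,1),(-1,-1)\}. \]
Polygons are counted up to equivalence. In this sense only finitely many two-dimensional lattice polygons have area below a given bound \cite{LZ}.

The space of Laurent polynomials supported on $P$ is denoted by $L(P)$. A statement holds for \emph{generic} $f$ if it holds on a dense open subset of $L(\Delta)$. The mixed volume is $\MV(P,Q)=\Vol(P+Q)-\Vol(P)-\Vol(Q)$, where $\Vol$ is the Euclidean area. It is monotone in both arguments. We abbreviate
\[ M(P)=\MV(\Delta,P), \qquad N(P)=\MV(P,P)=2\Vol(P), \]
and write $M,N$ when $P$ is clear from the context. Thus $I(P)=[M-N,M]\cap \ZZ$. If $P$ is admissible then $M \geq 2N$.

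If $P$ is the segment from $(0,0)$ to $(a,b)$, then $M(P)$ is the degree of $x^ay^b$ on $U(f)$. The minimum over all segments is $w$. The \emph{lattice size} $\lsize(\Delta)$ is the least $n$ such that $\Delta$ fits in a unimodular copy of $n\Sigma$. It is the minimum of $M(P)$ over all $P \cong \Sigma$.

Pencils are taken on the smooth projective model of $U(f)$. We identify a base-point free pencil with a non-constant function, up to automorphisms of $\PP^1$.

\section{Polygons and nef divisors} \label{sec_toric}

Let $X$ be a smooth projective toric surface whose fan refines the normal fan of $\Delta$, and those of any other polygons fixed beforehand. We recall some facts that hold over any algebraically closed field; see \cite{Danilov}, or the summary in \cite[\S3--4]{CC}.

A lattice polygon $P$ whose normal fan is refined by the fan of $X$ defines a base-point free divisor $D_P$. One has $H^0(X,D_P)=L(P)$, the higher cohomology vanishes, and $D_P\cdot D_Q=\MV(P,Q)$. Every non-zero nef class is of the form $D_P$. The toric boundary is an anticanonical divisor $-K$, and $\chi(\OO_X)=h^0(\OO_X)=1$, $h^1(\OO_X)=0$. The closure $C \subset X$ of $U(f)$ is linearly equivalent to $D_\Delta$. Hence $C^2=2\Vol(\Delta)=4T-1$, and $C$ has arithmetic genus $g+\delta$. The sections of a torus-invariant divisor are spanned by monomials, so
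\begin{equation} \label{eq_adm}
 P \text{ is admissible} \quad \Longleftrightarrow \quad H^0(X,C-2D_P) \neq 0.
\end{equation}

\begin{lemma} \label{lem_adm}
If $M(P)<\Vol(\Delta)$ and $M(P)-N(P) \leq T$, then $P$ is admissible.
\end{lemma}

\noindent \textsc{Proof.} The divisor $G=C-2D_P$ satisfies $G \cdot C>0$ and $G^2=C^2-4(M-N) \geq -1$. Since $C$ is nef, neither $-G$ nor $K-G$ has a non-zero section. By Riemann--Roch, $\chi(G)+\chi(-G)=G^2+2>0$. By Serre duality it follows that $G$ or $K+G$ has a non-zero section. As $-K$ is effective, $G$ has one in both cases. \eop

Now choose coordinates such that $\Delta$ lies in a horizontal strip of height $w$. For $\sigma \in \mathbb{R}$ let $\omega(\sigma)$ be the length of the image of $\Delta$ under $(i,j) \mapsto i-\sigma j$, and put
\begin{equation} \label{eq_lp}
 \ell=\min_{\sigma \in \ZZ} \omega(\sigma), \qquad p=\min_{\sigma \in \mathbb{R}} \omega(\sigma).
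\end{equation}
Then $x$ has degree $w$ on $C$, and $\ell$ is the least degree of a monomial $x^\sigma y$. Clearly $\ell \geq w$, $p \geq \ell-w/2$ and $\Vol(\Delta) \leq w\ell$. The second inequality below is a form of a result of Henk and Xue \cite{HX}, and the last one is due to Fejes T\'oth and Makai (see \cite[Lem.\,5.2]{CC}). We include a short proof.

\begin{lemma} \label{lem_area}
One has $C^2 \geq wp$ and $C^2 \geq w\ell-w^2/4$. In particular $C^2\geq 3w^2/4$.
\end{lemma}

\noindent \textsc{Proof.} Let $E=\Delta+(-\Delta)$, so that $\omega(\sigma)$ is the maximum of $i-\sigma j$ on $E$. For $e,e' \in E$ we have $2\Vol(\Delta) \geq |\det(e,e')|$, as one sees by erecting triangles on both sides of a chord of $\Delta$ with vector $e$. Take a supporting line of $E$ at the point where the positive horizontal axis leaves $E$. It shows that this point is $(p,0)$. Hence $C^2 \geq wp$, and we may assume that $p<\ell-w/4$.

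After an integral shear, $p=\omega(\sigma)$ with $0 \leq \sigma \leq 1$. Choose $(p_0,q_0),(p_1,-q_1) \in E$ with $p_0 \geq \ell$ and $p_1+q_1 \geq \ell$. From $p_0-\sigma q_0 \leq p$ and $p_1+\sigma q_1 \leq p$ we get $\sigma q_0>w/4$ and $(1-\sigma)q_1>w/4$. So $q_0,q_1>0$, and $q=q_0+q_1$ satisfies $w<q \leq 2w \leq 2\ell$. Therefore
\[ C^2 \geq p_0q_1+p_1q_0 \geq \ell q-q_0q_1 \geq \ell q-q^2/4 \geq \ell w-w^2/4. \]
\eop

\section{Pencils of low degree} \label{sec_low}

The following theorem puts no condition on the singularities of $C$.

\begin{theorem} \label{thm_structure}
Let $\varphi \in k(C)$ be a non-constant function of degree $d \leq T-\delta$. Then $\varphi=u/v$, where $u,v \in L(P)$ for an admissible polygon $P$, and
\[ M(P)-N(P)-\delta \ \leq\ d\ \leq\ M(P). \]
As sections of $D_P$, the polynomials $u$ and $v$ have finitely many common zeros on $X$. If all points of $C$ have multiplicity at most $\mu$, then also $d \geq M(P)-\mu N(P)$.
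\end{theorem}

If $P$ is a segment then $\varphi$ is a rational function of a monomial, and $d=M(P)$. If the segment is primitive then the pencil is combinatorial. We record one consequence before giving the proof.

\begin{corollary} \label{cor_BN}
If $f$ is smooth, then every base-point free $g^1_d$ with negative Brill--Noether number is cut out by a pencil in $L(P)$, for an admissible $P$ with $d \in I(P)$.
\end{corollary}

\noindent \textsc{Proof.} The hypothesis says that $2d \leq g+1$. Pick's theorem gives $2\Vol(\Delta) \geq 2g+1$, so $d \leq T$. \eop

\noindent \emph{Example.} Let $\Delta=n\Sigma$, and let $a$ be minimal such that $P$ fits in a translate of $a\Sigma$. Then $M=an$ and $N \leq a^2$. So the union of the $I(P)$ over all admissible $P$ consists of the integers in the intervals $[a(n-a),an]$ with $1 \leq a \leq n/2$, in agreement with \cite{GR,Coppens}.

\medskip
\noindent \emph{Remark.} The theorem fails at $d=T+\frac14$. Take $\Delta=n\square$ with $n=2a+1$, in characteristic zero. Let $f=su+tv$, with $u,v$ general of bidegree $(a,a+1)$ and $s,t$ general of bidegree $(a+1,a)$. Then $f$ is smooth by Bertini's theorem, and $u/v$ has degree $n^2-2a(a+1)=T+\frac14$. An admissible polygon fits in $a\square$. If $u/v=u'/v'$ on $C$ with $u',v' \in L(a\square)$, then $uv'=vu'$, because the difference has degree less than $n$ in $x$. This is impossible, since $u$ and $v$ are coprime.

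\medskip
The proof uses the vector bundle method of Lazarsfeld \cite{Lazarsfeld} and Donagi and Morrison \cite{DM}. That method was adapted to singular curves by G\'omez \cite{Gomez}, and to rational and other regular surfaces in \cite{LC,GK}. What we need from it is a \emph{nilpotent} endomorphism, because this is what places $2P$ inside $\Delta$.

\medskip
\noindent \textsc{Proof of Theorem~\ref{thm_structure}.} Let $\nu:\tilde C \to C \subset X$ be the normalization. Write $\varphi=s_0/s_1$, where $s_0,s_1$ generate a line bundle $A$ of degree $d$ on $\tilde C$. Let $\mathcal{A}$ be the image and $\FF$ the kernel of $(s_0,s_1):\OO_X^2 \to \nu_\ast A$. The sheaf $\mathcal{A}$ is torsion-free of rank one on $C$. So $\FF$ is locally free of rank two, with $c_1(\FF)=-C$ and
\begin{equation} \label{eq_c2}
 c_2(\FF)=\chi(\mathcal{A})-\chi(\OO_C) \leq (d+1-g)-(1-g-\delta)=d+\delta.
\end{equation}
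By Riemann--Roch, $\chi(\FF^\vee \otimes \FF)=4+C^2-4c_2(\FF) \geq 3$.

We claim that $\FF$ has an endomorphism $\theta \neq 0$ with $\theta^2=0$. The trace and the determinant of an endomorphism are constants, and it suffices to make both vanish.
\begin{itemize}
\item If $\Hom(\FF,\FF(K)) \neq 0$, there is a non-zero endomorphism vanishing along the toric boundary. Its trace and determinant are zero.
\item Otherwise $H^2(\FF^\vee \otimes \FF)=0$ by Serre duality, so $\dim \Hom(\FF,\FF) \geq 3$. A linear and a quadratic form on this space have a common non-trivial zero.
\end{itemize}

The kernel of $\theta$ is a line bundle $\OO_X(-V)$, and there is an exact sequence
\[ 0 \to \OO_X(-V) \to \FF \to \mathcal{I}_\xi(V-C) \to 0 \]
with $\xi$ a finite subscheme. Since $\theta^2=0$, the map $\theta$ embeds the right-hand term in the left-hand one. Together with \eqref{eq_c2} this gives
\begin{equation} \label{eq_V}
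 H^0(X,C-2V) \neq 0 \qquad \text{and} \qquad V \cdot (C-V) \leq c_2(\FF) \leq d+\delta.
\end{equation}

The inclusion $\OO_X(-V) \to \FF \to \OO_X^2$ is a pair $(v,-u)$ of sections of $\OO_X(V)$, satisfying $vs_0=us_1$ on $\tilde C$. The first map vanishes only on $\xi$, and the second is an isomorphism outside $C$. So $C$ is the only curve on which $u$ and $v$ could both vanish. If they did, then $V-C$ would be effective, and so would $2(V-C)+(C-2V)=-C$, which is absurd. Hence $u$ and $v$ have finitely many common zeros, and $\varphi=u/v$.

In particular $V$ is nef, and it is non-trivial because $\varphi$ is not constant. So $V \sim D_P$ for a lattice polygon $P$. By \eqref{eq_adm} and \eqref{eq_V}, this polygon is admissible and $M-N \leq d+\delta$.

Finally, resolve the base points of the pencil $\langle u,v \rangle$ by successive blow-ups. At the $i$th centre, let $n_i \geq 1$ be the multiplicity of the pencil and $m_i \leq \mu$ that of the strict transform of $C$. Then $N=\sum n_i^2$ and $d=M-\sum m_in_i$. Thus $M-\mu N \leq d \leq M$. \eop

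\section{Gonality and near-gonal pencils} \label{sec_gonality}

We first extend \cite[Thm.\,6.1]{CC} to curves with double points, such as nodes and cusps.

\begin{theorem} \label{thm_nodal}
Suppose that all points of $C$ have multiplicity at most two and that $\lsize(\Delta) \geq w+3$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\delta<\frac12\Vol(\Delta)-w$ and $2\Vol(\Delta)>(2w+1)^2$;
\item[(b)] $\delta \leq \frac12\Vol(\Delta)-w-2$ and $w \geq 18$.
\end{enumerate}
Then $U(f)$ has gonality $w$, and every gonality pencil is combinatorial.
\end{theorem}

\noindent \emph{Remarks.}
\begin{itemize}
\item Only finitely many polygons have both $w<18$ and $2\Vol(\Delta) \leq (2w+1)^2$.
\item The condition on the lattice size rules out projections from a double point of a plane model of degree at most $w+2$. In case (a) it is automatic for $w \geq 2$.
\item The bound on $\delta$ in (a) is optimal. Let $\Delta=[0,2b]\times[0,2a]$ with $b>a \geq 2$, so that $w=2a$, and assume that $\operatorname{char} k \neq 2$. Take $f=u^2-q(x)v^2$, with $q$ a general quartic and $u,v$ general of bidegrees $(b,a)$ and $(b-2,a)$. Let $E$ be the elliptic curve $z^2=q(x)$. The normalization of $C$ is the smooth curve $u+zv=0$ in $E \times \PP^1$, of genus $2b(a-1)+1$. So $\delta=2ab-2a=\frac12\Vol(\Delta)-w$, and the singularities of $C$ are exactly the $2ab-2a$ nodes at $u=v=0$. The normalization covers $E$ with degree $a$. It therefore has infinitely many pencils of degree $w$.
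\end{itemize}

\medskip
\noindent \textsc{Proof of Theorem~\ref{thm_nodal}.} Let $\varphi$ have degree $d \leq w$, and let $P$ be as in Theorem~\ref{thm_structure}. If $P$ is a segment then $d=M(P)$, which forces $d=w$ and $P$ primitive. So assume that $N \geq 1$. Put $G=C-2D_P$, and let $\alpha=1$ in case (a) and $\alpha=8$ in case (b). Then
\[ G^2=C^2-4(M-N) \geq C^2-4(w+\delta) \geq \alpha, \qquad 0 \leq D_P \cdot G=M-2N \leq w. \]
If $N=1$ then $P \cong \Sigma$ and $\lsize(\Delta) \leq M \leq w+2$, which we excluded. So $4N \geq \alpha$, and $(G^2-\alpha)(4N-\alpha) \geq 0$. The Hodge index theorem gives $N G^2 \leq w^2$. Hence $G^2+4N \leq \alpha+4w^2/\alpha$, and
\[ C^2=G^2+4D_P \cdot G+4N \leq \frac{(2w+\alpha)^2}{\alpha}. \]
In case (a) this contradicts the hypothesis. In case (b) it contradicts Lemma~\ref{lem_area}, because $(w+4)^2/2<3w^2/4$ for $w \geq 18$. \eop

For smooth curves the gonality can be found without any condition on the size of $\Delta$. In characteristic zero the next statement is contained in \cite[Cor.\,6.2]{CC}.

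\begin{corollary} \label{cor_gonality}
If $f$ is smooth then $C$ has gonality $w$, unless $\Delta \cong w\Sigma$ or $\Delta \cong 2\Upsilon$.
\end{corollary}

\noindent \textsc{Proof.} Suppose that there is a function of degree $d \leq w-1$. As $C^2$ is an integer and $C^2 \geq 3w^2/4$, we have $C^2 \geq 4w-5$. So Theorem~\ref{thm_structure} applies, and $P$ must be two-dimensional. From $d \geq M-N \geq M/2$ we get $M<2w$. Hence $P$ contains neither three collinear lattice points nor a copy of $\square$. This leaves $P \cong \Sigma$ and $P \cong \Upsilon$.

In the first case $\Delta$ fits in a copy of $w\Sigma$. It must contain all three vertices, since its width is $w$. In the second case $M \leq w+2$, and the Hodge index theorem gives $9w^2/4 \leq 3C^2 \leq (w+2)^2$. Then $w \leq 4$ and $C^2 \leq 12$. As $\Delta$ contains a copy of $2\Upsilon$, it equals that copy. \eop

\begin{corollary} \label{cor_near}
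Let $f$ be smooth and let $n \geq 0$. Suppose that $\lsize(\Delta) \geq w+n+2$ and $4\Vol(\Delta)>(w+n+2)^2$. Then every base-point free $g^1_{w+n}$ is composed with a combinatorial pencil, and is itself combinatorial if $n<w$. The condition on the area holds whenever $w \geq 5n+9$, and for fixed $n$ it fails for only finitely many $\Delta$.
\end{corollary}

\noindent \textsc{Proof.} Put $d=w+n$. Then $C^2>(d+2)^2/2 \geq 4d$, so Theorem~\ref{thm_structure} applies. We have $N \leq M-N \leq d$. If $N=1$ then $\lsize(\Delta) \leq d+1$. If $N \geq 2$ then $C^2 \leq M^2/N \leq (d+N)^2/N \leq (d+2)^2/2$. Both are excluded, so $P$ is a segment. It is primitive if $d<2w$. The last sentence follows from Lemma~\ref{lem_area}. \eop

\noindent \emph{Remark.} The hypothesis proposed in \cite[\S7]{CC} is $\lsize(\Delta^{(1)}) \geq \lw(\Delta^{(1)})+n+1$, where $\Delta^{(1)}$ is the convex hull of the interior lattice points. It implies $\lsize(\Delta) \geq w+n+2$, by \cite[Lem.\,5.2(i)]{CC} and the inequality $\lsize(\Delta) \geq \lsize(\Delta^{(1)})+3$.

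\section{Existence of pencils} \label{sec_existence}

For smooth curves, all degrees allowed by Theorem~\ref{thm_structure} do occur.

\begin{theorem} \label{thm_existence}
Let $f$ be generic, let $P$ be admissible and let $d \in I(P)$. Then there are $u,v \in L(P)$ such that $u/v$ has degree $d$ on $C$. If $P$ is two-dimensional, they can be chosen such that $u/v$ is not a rational function of a monomial on $C$.
\end{theorem}

\begin{corollary} \label{cor_criterion}
For every $\Delta$ and every $1 \leq d \leq T$, the following are equivalent.
\begin{enumerate}
\item[(i)] For all smooth $f$ with Newton polygon $\Delta$, every base-point free $g^1_d$ is combinatorial.
\item[(ii)] The same holds for generic $f$.
\item[(iii)] Every admissible $P$ with $d \in I(P)$ is a primitive segment.
\end{enumerate}
\end{corollary}

\noindent \textsc{Proof.} Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{thm_structure}. Assume (ii). Then $P$ cannot be two-dimensional, by Theorem~\ref{thm_existence}. A non-primitive segment would give infinitely many base-point free $g^1_d$'s, whereas only finitely many monomials have degree $d$ \cite[Lem.\,5.1]{CC}. \eop

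\noindent \emph{Example.} For $\Delta=n\Upsilon$ with $n \geq 2$ one has $w=2n$ and $I(\Upsilon)=\{3n-3,\dots,3n\}$. This explains why $2\Upsilon$, $3\Upsilon$ and $4\Upsilon$ are exceptional in \cite{CC}. For $\Delta=2P$ one has $N(P) \in I(P)$, which explains the exceptions called $\Gamma^5_1,\Gamma^5_2,\Gamma^5_3$ and $\Gamma^8$ there.

\medskip
The proof of Theorem~\ref{thm_existence} rests on the following lemma. In characteristics $0$ and $2$ it is a case of the Lefschetz theorem of Adiprasito, Papadakis, Petrotou and Steinmeyer \cite[Thm.\,2.1]{APPS}. We give a direct proof that works in every characteristic. It borrows Henneberg's moves from rigidity theory \cite{TW}.

\begin{lemma} \label{lem_four}
Let $P$ be a two-dimensional lattice polygon. For general $u,v,s,t \in L(P)$ one has $L(2P)=uL(P)+vL(P)+sL(P)+tL(P)$.
\end{lemma}

\noindent \textsc{Proof.} For $m \in P \cap \ZZ^2$, let $e_m \in k^4$ be the vector of coefficients of $u,v,s,t$ at $m$. A linear form on $L(2P)$ is a function $\lambda$ on $2P \cap \ZZ^2$. It kills the right-hand side if and only if
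\begin{equation} \label{eq_lambda}
 \sum_{m' \in P \cap \ZZ^2} \lambda(m+m')\,e_{m'}=0 \qquad \text{for all } m \in P \cap \ZZ^2.
\end{equation}
It suffices to find vectors $e_m$ for which this forces $\lambda=0$.

Triangulate $P$ by the diagonals from one vertex, and insert the other lattice points one at a time by stellar subdivision. All triangulations obtained in this way are regular, and the last one is unimodular. A \emph{stress} on a triangulation is a symmetric $k$-valued function $\kappa$ on pairs of vertices, vanishing unless they are equal or adjacent, such that $\sum_{m'} \kappa(m,m')e_{m'}=0$ for every vertex $m$. We claim that for general vectors $e_m$, none of our triangulations has a non-zero stress.

If $m$ has at most three neighbours, then $\kappa(m,\cdot)=0$ by linear independence, and $m$ can be deleted. Repeating this settles the first triangulation. It also settles the induction step when the new vertex $m$ lies inside a triangle or on the boundary of $P$. Suppose that $m$ lies on an interior edge $ab$, with opposite vertices $c$ and $c'$. Having no non-zero stress is an open condition, so we may specialize to $e_m=e_a+e_b$. The equation at $m$ then gives
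\[ \kappa(m,c)=\kappa(m,c')=0, \qquad \kappa(m,a)=\kappa(m,b)=-\kappa(m,m)=:\beta. \]
Delete $m$, give the edge $ab$ the value $\beta$, and add $\beta$ to $\kappa(a,a)$ and to $\kappa(b,b)$. The result is a stress on the previous triangulation, so it is zero. Hence $\kappa=0$, and the claim follows.

Choose a convex piecewise linear function $\eta$ on $P$, integral at lattice points, whose domains of linearity are the triangles of the last triangulation. For $\tau \in k^\ast$, replace $e_m$ by $\tau^{\eta(m)}e_m$ and substitute $\lambda(q)=\tau^{-2\eta(q/2)}\lambda'(q)$. After scaling, \eqref{eq_lambda} becomes
\[ \sum_{m'} \tau^{\eta(m)+\eta(m')-2\eta((m+m')/2)}\,\lambda'(m+m')\,e_{m'}=0. \]
The exponents are non-negative integers, and they vanish exactly when $m,m'$ are equal or adjacent. By unimodularity, every $q \in 2P \cap \ZZ^2$ is the sum of a unique such pair. So at $\tau=0$ the system says that $\lambda'$ is a stress, and it has only the zero solution. The same then holds for general $\tau$. \eop

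\noindent \textsc{Proof of Theorem~\ref{thm_existence}.} Up to translation there are finitely many pairs $(P,d)$, so we may fix one. If $P$ is a segment, take the monomials at its endpoints. Let $P$ be two-dimensional, and translate $\Delta$ so that $2P \subset \Delta$.

Consider the pairs $(u,v) \in L(P)^2$ such that $u$ has Newton polygon $P$ and the common zero scheme $W \subset X$ consists of $N$ distinct points of $\TT^2$. Since $L(P)$ embeds the torus, Bertini's theorem shows that these pairs form a dense open set. Let $\mathcal{G}$ be its \'etale cover obtained by numbering the points $z_1,\dots,z_N$ of $W$. Define
\[ \Psi:\mathcal{G} \times L(\Delta) \to k^N \times L(\Delta):\quad (u,v,z_1,\dots,z_N;f) \mapsto \big(f(z_1),\dots,f(z_N);f\big). \]

Take $u,v,s,t \in L(P)$ general and put $f_0=su+tv \in L(\Delta)$. We claim that $\Psi$ is smooth at $(u,v,z_1,\dots,z_N;f_0)$. Under a first order deformation $(\dot u,\dot v)$, the point $z_i$ moves by a vector $\dot z_i$ with $du(\dot z_i)=-\dot u(z_i)$ and $dv(\dot z_i)=-\dot v(z_i)$. At $z_i$ we have $df_0=s\,du+t\,dv$. So $f_0(z_i)$ changes by $-(s\dot u+t\dot v)(z_i)$, and we must show that $sL(P)+tL(P)$ maps onto $H^0(\OO_W)$. The Koszul sequence
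\begin{equation} \label{eq_koszul}
 0 \to \OO_X \to \OO_X(D_P)^2 \to \mathcal{I}_W(2D_P) \to 0
\end{equation}
gives $H^1(\mathcal{I}_W(2D_P))=0$. Hence $L(2P)$ maps onto $H^0(\OO_W)$, and the claim follows from Lemma~\ref{lem_four}.

Thus the image of $\Psi$ contains an open neighbourhood of $(0;f_0)$. Let $b=M-d$, so that $0 \leq b \leq N$. The neighbourhood meets $\{0\}^b \times k^{N-b} \times L(\Delta)$ in a dense open subset. So for generic $f$ there is a pair $(u,v)$ as above such that exactly $b$ points of $W$ lie on $C$. Since $W$ is reduced and $C$ is smooth, $u/v$ has degree $M-b=d$ on $C$.

Suppose that $u/v=u'/v'$ on $C$, with $u',v'$ supported on a segment $J$. The polynomial $uv'-vu'$ is non-zero, because $u$ is coprime to $v$ and cannot divide $u'$. It is divisible by $f$, so $P+J$ contains a translate of $\Delta$, and hence of $2P$. This is impossible, as one sees by projecting along $J$. \eop

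\section{The L\"uroth semi-group} \label{sec_luroth}

The set $\Lambda(f)$ is closed under addition: after a M\"obius transformation two functions have disjoint poles, and then the degree of their sum is the sum of their degrees. Define
\[ \Lambda(\Delta)=\bigcup_{P \text{ admissible}} I(P) \ \cup\ \{\, d \in \ZZ \mid d>T \,\}. \]
By Theorem~\ref{thm_structure} we have $\Lambda(f) \subset \Lambda(\Delta)$ for every smooth $f$. By Theorem~\ref{thm_existence}, the two sets agree up to $T$ when $f$ is generic. It remains to look beyond $T$, and at special curves. We leave aside the case $w \leq 3$, where the gonality is at most three.

\begin{theorem} \label{thm_luroth}
Suppose that $w=4$, or that $w \geq 5$ and $\Vol(\Delta) \geq 12w$.
\begin{enumerate}
\item[(i)] If $f$ is generic then $\Lambda(f)=\Lambda(\Delta)$.
\item[(ii)] If $\operatorname{char}k=0$ and $f$ is smooth, then $\Lambda(f)$ contains every integer $d>T$.
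\item[(iii)] If $\operatorname{char}k=0$, $w \geq 5$ and $\Vol(\Delta) \geq 3w^3/2$, then $\Lambda(f)=\Lambda(\Delta)$ for every smooth $f$.
\end{enumerate}
\end{theorem}

\noindent \emph{Remark.} By Lemma~\ref{lem_area}, the excluded polygons with $w \geq 5$ have $w \leq 31$ and $\Vol(\Delta)<372$. So there are finitely many. Some exclusion is necessary. The triangle $\conv\{(5,1),(0,5),(1,0)\}$ has $w=5$ and $T=11/2$. Its generic curve is a smooth plane sextic, which has no function of degree $7$ by the example in Section~\ref{sec_low}.

\medskip
We use the coordinates and the numbers $\ell,p$ of \eqref{eq_lp}. The proof needs two classical constructions by projection.

\begin{lemma} \label{lem_step}
Let $w \geq 2$, and let $\varphi$ be a function of degree $d$ with $k(C)=k(x,\varphi)$. Suppose that the image of $(x,\varphi)$ in $\PP^1 \times \PP^1$ has multiplicity $\mu \geq 0$ at some point. Then there are functions $\psi$ of degrees $d+w-\mu$ and $d+w-\mu-1$ with $k(C)=k(x,\psi)$.
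\end{lemma}

\noindent \textsc{Proof.} Choose a second point, not on a ruling through the first, that is either off the image or a smooth point of it. Let $\psi$ be given by the pencil of $(1,1)$-curves through both points. Its base scheme consists of these two reduced points, which gives the degree. In coordinates where the points are $(0,0)$ and $(\infty,\infty)$ one has $\psi=\varphi/x$. \eop

Start from a monomial $x^\sigma y$ of degree $\ell$ and apply the lemma $j$ times with $\mu \in \{0,1\}$. This gives all degrees from $\ell+j(w-2)$ to $\ell+jw$. Consecutive ranges leave no gap once $2j \geq w-3$. So for every $f$,
\begin{equation} \label{eq_c}
 \Lambda(f) \text{ contains all integers } d \geq c, \quad \text{where } c=\ell+(w-2)\left\lceil \frac{w-3}{2} \right\rceil \leq \ell+\frac{(w-2)^2}{2}.
\end{equation}

\begin{lemma} \label{lem_gp}
Let $\operatorname{char}k=0$ and let $f$ be smooth. Let $P$ be a two-dimensional lattice polygon with $r+1$ lattice points, containing no translate of $\Delta$. Then $M(P)-b \in \Lambda(f)$ for $0 \leq b \leq r-1$. If $P$ has no interior lattice points, then $I(P) \subset \Lambda(f)$.
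\end{lemma}

\noindent \textsc{Proof.} The space $L(P)$ maps $C$ birationally onto a curve of degree $M$ that spans $\PP^r$. By the general position theorem \cite[Ch.\,III, \S1]{ACGH}, a general hyperplane meets this curve transversally in $M$ points, any $r$ of which are independent. Project from a $\PP^{r-2}$ in that hyperplane containing exactly $b$ of them. For the last claim, Pick's theorem gives $N=r-1$. \eop

\noindent \textsc{Proof of Theorem~\ref{thm_luroth}.} For (i) and (ii) we must produce all degrees $d>T$. Write $C^2=wz$, so that $T=(wz+1)/4$. By Lemma~\ref{lem_area} we have $\ell \leq z+w/4$. If $w \geq 5$ then $z \geq 24$.

\emph{Case 1: $w=4$.} Here $T \geq \ell-\frac34$, so $d \geq \ell$. We know that $\ell \in \Lambda(f)$ and $c=\ell+2$. So assume that $d=\ell+1>T$. Then $C^2 \leq 4\ell+2$, and Pick's theorem gives $g \leq 2\ell<3(\ell-1)$. Hence the model of bidegree $(4,\ell)$ in $\PP^1 \times \PP^1$ has a point of multiplicity $\mu \in \{2,3,4\}$. If $\mu \leq 3$, Lemma~\ref{lem_step} gives degree $\ell+1$. If $\mu=4$ it gives degree $\ell-1$, and a second application, with $\mu=1$, gives $\ell+1$.

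\emph{Case 2: $5 \leq w \leq 11$, or $w \geq 12$ and $2z \geq w^2$.} It suffices to show that $c \leq T+1$. Since $c \leq z+w/4+(w-2)^2/2$, this follows from
\[ (w-4)z \geq 2w^2-7w+3. \]
For $z=24$ this inequality reads $(2w-9)(w-11) \leq 0$, so it holds when $5 \leq w \leq 11$. In the other situation the left-hand side is at least $4w^2$.

\emph{Case 3: $w \geq 12$ and $2z<w^2$.} The compact set $\sqrt{2/z}\,\Delta$ has area $w$. By Blichfeldt's theorem \cite{Blichfeldt}, some real translate of it contains at least $w+1$ lattice points. Let $P$ be their convex hull. By monotonicity,
\[ M \leq \sqrt{2/z}\cdot C^2=w\sqrt{2z}<w^2. \]
A segment with at least $w+1$ lattice points has $M \geq w^2$. So $P$ is two-dimensional, and $N \geq w-1$ by Pick's theorem. For $z \geq 24$ one has $z/4+1-\sqrt{2z} \geq 7-\sqrt{48}>1/14$. As $w \geq 12$, this gives
\[ M-N \leq M-w+1 \leq w\sqrt{2z}-w+1 \leq T. \]
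Also $M<wz/2=\Vol(\Delta)$, so $P$ is admissible by Lemma~\ref{lem_adm}. Therefore $\Lambda(f)$ contains the $w$ consecutive integers $M-w+1,\dots,M$. This follows from Theorem~\ref{thm_existence} for (i), and from Lemma~\ref{lem_gp} for (ii). Adding multiples of $w$ gives all larger integers. This proves (i) and (ii).

For (iii) it remains to show that $I(P) \subset \Lambda(f)$ for every admissible $P$. This is clear for segments. Otherwise let $h$ be the height of $P$ in the vertical direction, so that $1 \leq h \leq w/2$. If $h=1$, apply Lemma~\ref{lem_gp}.

Suppose that $h \geq 2$ and put $t=h/w$. Let $F$ be the divisor of a primitive horizontal segment. Then $F^2=0$ and $(D_P-tC)\cdot F=0$, so $(D_P-tC)^2 \leq 0$ by the Hodge index theorem. In other words $N \leq 2tM-t^2C^2$. Since $P$ contains a segment of height $h$, we have $M \geq hp$. Using $C^2 \geq wp$ we find
\[ M-N \geq (1-2t)M+t^2C^2 \geq h\Big(1-\frac hw\Big)p \geq \Big(2-\frac4w\Big)\Big(\ell-\frac w2\Big)=\ell+\frac{w-4}{w}\,\ell-(w-2). \]
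Now $\ell \geq \Vol(\Delta)/w \geq 3w^2/2$ and $3(w-4) \geq w-2$. Hence $M-N \geq \ell+(w-2)^2/2$, and we conclude by \eqref{eq_c}. \eop

\noindent \emph{Remark.} In characteristic zero, every $d>T+w$ lies in $\Lambda(f)$ also for the excluded polygons with $w\geq5$ and smooth $f$. If $2z<w^2$, apply Lemma~\ref{lem_gp} to the polygon of Case 3 and use $\sqrt{2z} \leq z/4+2$. Otherwise $w \in \{5,6\}$ and \eqref{eq_c} suffices. So for each of these polygons at most $w$ degrees remain undecided on the generic curve.

\section{A family of tetragonal curves} \label{sec_tetragonal}

We finish by showing that Theorem~\ref{thm_luroth}(iii) does not extend to $w=4$. For $n \geq 2$ let
\[ P_n=\conv\{(0,1),(-1,-1),(n,0)\}, \qquad \Delta=2P_n. \]
Then $w=4$ and $N(P_n)=2n+1 \leq T$.

\begin{theorem} \label{thm_tetragonal}
Let $\operatorname{char}k=0$. Then $2n+1 \in \Lambda(f)$ for every non-degenerate $f$ with Newton polygon $2P_n$. There is a smooth $f$ with this Newton polygon for which $2n+1 \notin \Lambda(f)$.
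\end{theorem}

\noindent \emph{Remark.} The polygon $2P_2$ is a translate of $\conv\{(0,0),(6,2),(2,4)\}$. In \cite[\S7]{CC} it is expected that every non-degenerate, or even smooth, curve with this polygon has a base-point free $g^1_5$. So the first expectation is correct and the second is not.

\medskip
\noindent \textsc{Proof.} Put $Y=y$ and $Z=(xy)^{-1}$. Then $L(P_n)$ has basis $Y,Z,1,x,\dots,x^n$. Every $f \in L(\Delta)$ can be written uniquely as
\[ f=\alpha(Y,Z)+b_1(x)Y+b_2(x)Z+q(x), \]
with $\alpha$ a quadratic form over $k$, $\deg b_i \leq n$ and $\deg q \leq 2n$.

If $f$ is non-degenerate, the edge polynomial $\alpha$ is a product of independent linear forms $\alpha_1,\alpha_2$. Then $f=(\alpha_1+c_1)(\alpha_2+c_2)-q_1q_2$ for suitable $c_i,q_i \in k[x]$ of degree at most $n$. The common zero scheme of the sections $\alpha_1+c_1$ and $q_1$ of $D_{P_n}$ is a proper subscheme of $C$. So it is finite, of length $2n+1$. Since $M(P_n)=4n+2$, the quotient of these sections has degree $2n+1$.

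For the second statement take
\[ f=(Y-Z)^2+(x-1)^2Y+(x-1)r(x), \]
with $r$ general of degree $2n-1$. In the torus this curve is smooth: away from $x=1$ by Bertini's theorem, and on $x=1$ because $r(1) \neq 0$. The two edge polynomials involving $x^{2n}$ have simple roots. Along the third edge use the coordinates $\tau=xy^2$ and $\zeta=y^{-1}$. There $\zeta^2f=(1-\tau^{-1})^2+\zeta+O(\zeta^2)$, so $C$ is smooth there as well. Being big and nef, $C$ is connected. Hence $f$ is irreducible and smooth.

Suppose that $C$ has a function of degree $2n+1$, and let $P,u,v$ be as in Theorem~\ref{thm_structure}. The height of $P$ is at most $2$. Recall that $\MV(P,Q)$ is the sum, over the edges of $P$, of the lattice length times the maximum of the primitive outer normal on $Q$. Here a segment has two opposite edges.
\begin{itemize}
\item If the height is $0$, then $I(P)$ consists of a multiple of $4$. This is impossible.
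\item If the height is $1$, the right and left edges of $P$ contribute at least $n$ and $1$ to $\MV(P,P_n)$, and the horizontal edges contribute $N(P)$. So $M(P)-N(P) \geq 2n+2$. This is again impossible.
\item If the height is $2$, then after a translation $P$ lies in $P_n$ and contains $(0,1)$ and $(-1,-1)$. So it meets all edges of $P_n$, whence $M(P)=4n+2$. Then $N(P) \geq 2n+1$, which forces $P=P_n$.
\end{itemize}
So the base divisor of $\langle u,v \rangle$ on $C$ has degree $2n+1$. This is the length of the common zero scheme $W$ of $u$ and $v$, so $W \subset C$. By \eqref{eq_koszul} we get $f=su+tv$ with $s,t \in L(P_n)$.

Thus $f=Q(Y,Z,1,x,\dots,x^n)$ for a quadratic form $Q(Y,Z,S_0,\dots,S_n)$ of rank at most $4$. Comparing monomials gives
\[ Q=(Y-Z)^2+Y\beta+Q_0(S_0,\dots,S_n), \qquad \beta=S_0-2S_1+S_2, \]
where $Q_0(1,x,\dots,x^n)=(x-1)r(x)$. The rank of $Q$ is $3$ plus the rank of $Q_0$ on the hyperplane $\beta=0$. So $Q_0$ is a square modulo $\beta$, and $(x-1)r(x)$ is a square modulo $(x-1)^2$. This contradicts $r(1) \neq 0$. \eop

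\end{document}
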